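\documentclass[reprint,amsmath,amssymb,aps,pra,floatfix]{revtex4-2}
\usepackage{booktabs}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pint}{p_{\mathrm{inter}}}
\newcommand{\pcirc}{p_{\mathrm{circ}}}
\newcommand{\tcirc}{t_{\mathrm{circ}}}
\newcommand{\nT}{n_{\mathrm T}}
\newcommand{\Nfac}{N_{\mathrm{fac}}}
\newcommand{\Nlink}{N_{\mathrm{link}}}
\newcommand{\Nvis}{N_{\mathrm{vis}}}

\begin{document}

\title{Two Rotations per Inter-Module Measurement in an Early Fault-Tolerant Bicycle Architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inter-module measurements dominate the error budget of the bicycle architecture.
Synthesis at the factory (syn@fac) spends two of them per arbitrary-angle rotation on average, plus one for every link between the factory and the data.
We introduce anchor@fac, which keeps the synthesis patch entangled with the data and performs two rotations per code--factory measurement whenever the axes form anticommuting pairs with a common product.
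Almost all terms of a dense electronic-structure Hamiltonian pair in this way.
Together with a schedule that pages Majorana operators along the line of $M$ modules, this executes a Trotter step of $L$ rotations with at most $(29/54+o(1))L\approx0.54L$ inter-module measurements in total, whereas syn@fac needs $\Omega(ML)$.
No qubits are added and the T count is halved.
We also prove that, for generic angles, every exact adaptive protocol with one synthesis patch needs at least $(L+1)/2$ code--factory measurements.
Anchoring attains this bound, and the full Trotter schedule is asymptotically within $8\%$ of it.
Under the cost model used to evaluate syn@fac, the estimated failure probability of a dense step falls by a further factor of at least $4.9$ on three modules and $14$ on eleven, and the step is faster.
All results are analytic.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

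\begin{table*}[t]
\centering
\begin{tabular}{lllll}
\toprule
Cost per rotation & syn@LPU~\cite{yoder} & syn@fac~\cite{liu,injeqt} & This work & Ref.\\
\midrule
Code--factory measurements & $\nT$ & $2$ (expected) & $1/2+1/225$ & Secs.~\ref{sec:anchor}, \ref{sec:paging}\\
Code--code measurements & $\Theta(M)$ & $\Theta(M)$ & $22/675$ & Sec.~\ref{sec:paging}\\
$\ket{T}$ states & $\nT$ & $2\nT$ (expected) & $\nT$ & Sec.~\ref{sec:anchor}\\
Lower bound, code--factory & N/A & N/A & $1/2$ (generic angles) & Sec.~\ref{sec:lower}\\
\bottomrule
\end{tabular}
\caption{Leading-order costs of a dense electronic-structure Trotter step on a line of $M$ modules with one factory. $\nT$ is the T count of one synthesized rotation, typically 30 to 40.}
\label{tab:summary}
\end{table*}

Early modular fault-tolerant quantum computers will pay much more for an operation between modules than for an operation inside one.
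In the bicycle architecture~\cite{yoder}, built from bivariate bicycle (BB) codes~\cite{bravyi}, the two logical error rates differ by a factor of about 200.
The number of inter-module measurements that a compiler emits therefore largely decides which workloads can run.

Liu, Foxman, Anselmetti, and Ding~\cite{liu} traced most of these measurements to the delivery of magic states.
Their method, syn@fac, builds arbitrary-angle states on a surface code patch at the factory.
It cuts the deliveries per rotation from several tens to two in expectation, and lowers estimated circuit failure probability by $9.0\times$ on their non-Clifford benchmarks.
INJEQT~\cite{injeqt} arrives at the same count.

Two costs remain.
The \emph{factory cost} is the pair of deliveries.
A standard remote-gate protocol~\cite{eisert,huelga} would reduce it to one, which is as far as any method can go while handling rotations separately.
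The \emph{link cost} comes from connecting distant data to the factory, and it grows with the machine.
This leads to the question that we study:
\begin{center}
\fbox{\parbox{0.93\columnwidth}{
\textbf{Question.}
On the hardware that syn@fac already uses, can a compiler spend less than one inter-module measurement per rotation, and what is the minimum?}}
\end{center}

Our main result is that the best possible rate for generic angles is one half, and that Trotterized electronic structure comes close to it with all communication included (Table~\ref{tab:summary}).
It has three parts.

(i) \emph{Anchoring} performs $2\ell+1$ suitably paired rotations with $\ell+1$ code--factory measurements (Theorem~\ref{thm:anchor}).

(ii) Pairing and paging of Majorana operators bring a dense Trotter step to $29/54+o(1)$ inter-module measurements per rotation, however long the line of modules is (Theorem~\ref{thm:main}).

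(iii) For generic angles, no protocol with one synthesis patch performs $L$ rotations about distinct axes with fewer than $(L+1)/2$ code--factory measurements (Theorem~\ref{thm:lower}).

For a 32-qubit step on the three-module reference system of Ref.~\cite{liu}, the count drops from at least $3.49$ per rotation to at most $0.576$.
These gains require pairable axes, and Theorem~\ref{thm:rank} shows that some structure of this kind is necessary.
For an arbitrary circuit we guarantee only the saving of the remote-gate protocol.
We ran no simulations and do not re-measure the benchmark average of Ref.~\cite{liu}.

Section~\ref{sec:pipeline} outlines the compiler.
Sections~\ref{sec:anchor}--\ref{sec:lower} prove the three parts, and Sec.~\ref{sec:eval} evaluates the resulting formulas.

\section{Background}

\subsection{The Bicycle Architecture and Its Cost Model}

We use the reference system of Ref.~\cite{liu}.
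Logical processing units (LPUs) $1,\dots,M$ form a line, and each has 11 compute qubits and one pivot qubit.
\emph{Link $j$} joins LPUs $j$ and $j+1$.
LPU 1 is joined to a factory that produces one $\ket T$ state at a time and contains one surface code \emph{patch} for synthesis.
We write $\Nfac$ for the number of code--factory measurements, $\Nlink$ for the number of measurements across links, and $N=\Nfac+\Nlink$.

The estimated circuit failure probability is the union bound $\pcirc=\sum_iN_ip_i$, where $N_i$ counts the instructions of type $i$ in Table~\ref{tab:cost}.
A Pauli rotation is $P(\theta)=e^{-i\theta P}$~\cite{litinski}.
Approximating one by Ross--Selinger synthesis~\cite{ross} takes $\nT$ T gates, with mean $39.25$ at precision $10^{-4}$~\cite{liu}.
Apart from its link and in-module costs, a syn@fac rotation contributes~\cite{liu}
\begin{equation}
2\left[\pint+\nT(p_{\mathrm T}+p_{\mathrm{ls}})\right].
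\label{eq:synfac}
\end{equation}
The factor of two arises because each injected state rotates the wrong way with probability $1/2$.

\begin{table}[t]
\centering
\begin{tabular}{llll}
\toprule
Instruction & Label $i$ & Time $t_i$ & Error $p_i$\\
\midrule
Idle & idle & 8 & $10^{-8.8}$\\
Shift automorphism & aut & 14 & $10^{-6.4}$\\
In-module measurement & in & 120 & $10^{-5.0}$\\
Inter-module measurement & inter & 120 & $10^{-2.7}$\\
$\ket T$ preparation & T & 122 & $2\times10^{-6}$\\
Lattice surgery & ls & 66 & $10^{-7.2}$\\
\bottomrule
\end{tabular}
\caption{Instruction costs from Ref.~\cite{liu} at physical error rate $10^{-3}$. Link and code--factory measurements cost the same.}
\label{tab:cost}
\end{table}

\subsection{From Pauli Operations to BB Instructions}

A \emph{native measurement} is an in-module measurement conjugated by a shift automorphism, which takes at most four automorphism instructions in total~\cite{yoder}.
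We charge it $p_{\mathrm{nat}}=p_{\mathrm{in}}+4p_{\mathrm{aut}}$ and $t_{\mathrm{nat}}=176$.
A \emph{visit} is a batch of at most 15 native measurements on one LPU.
Pauli corrections and a Clifford frame local to each LPU are tracked in software.
The subscript $f$ marks operators on the patch.
The following lemma restates the gadgets of Ref.~\cite{yoder} and is verified in Appendix~\ref{app:background}.

\begin{lemma}
\label{lem:lowering}
Let $P$ be a Pauli operator on $d$ consecutive LPUs.
With $d-1$ link measurements and $d$ visits, one can measure $P$ or apply $P(\pi/4)$.
If these LPUs include LPU 1, the same resources and one code--factory measurement suffice to measure $Z_f\otimes P$.
\end{lemma}

\subsection{Electronic-Structure Workloads}
\label{sec:workload}

Consider $m$ real spatial orbitals with $m$ even, so that there are $2m$ qubits and $M=\lceil2m/11\rceil$.
Orbital $p$ has Majorana operators $a_p,b_p$ for spin up and $c_p,d_p$ for spin down.
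Up to phases, the nonconstant terms of the Hamiltonian are (Appendix~\ref{app:background})
\begin{equation}
\begin{gathered}
a_pb_q,\qquad c_pd_q,\qquad a_pb_qc_rd_s,\\
a_pa_rb_qb_s,\quad c_pc_rd_qd_s\quad(p<r,\ q<s).
\end{gathered}
\label{eq:terms}
\end{equation}
Each becomes one Pauli string under the Jordan--Wigner or Bravyi--Kitaev~\cite{bk} encoding.
A \emph{dense step} applies one rotation, of any angle, about each of these
\begin{equation}
L=m^4+\tfrac12m^2(m-1)^2+2m^2
\end{equation}
terms.

We let the compiler choose the order.
The standard first-order Trotter error bound, $\frac{\tau^2}{2}\sum_{s<t}\|[H_s,H_t]\|$ for time step $\tau$ and terms $H_t$~\cite{childs}, holds for every order.
The inter-module count of syn@fac also does not depend on the order, so both compilers can be compared on the same unitary.

\subsection{Related Work}

Our direct baseline is syn@fac~\cite{liu}, with the static qubit allocation of Sethi \emph{et al.}~\cite{sethi}.
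INJEQT~\cite{injeqt} prefetches correction states, which saves time but leaves Eq.~\eqref{eq:synfac} unchanged.
Cheaper synthesis for small angles~\cite{bothe} is a separate direction.

Several ingredients of anchoring are known.
One remote rotation costs one shared Bell pair~\cite{eisert,huelga}, which is the case $\ell=0$ of Theorem~\ref{thm:anchor}.
Moving a qubit by a parity measurement is a form of one-bit teleportation~\cite{zhou}, and heterogeneous architectures use it to carry data between BB and surface codes~\cite{stein}.
Anticommuting Hamiltonian terms have been grouped to reduce measurement counts in variational algorithms~\cite{izmaylov,zhao}.
Our addition is to let one measurement both return a qubit and begin fetching the next, and to show that almost an entire Trotter step can be chained in this way.

On the link side, Williams de la Bastida and Coveney~\cite{dynamic} change the fermion encoding during a step according to a covering design.
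They obtain $O(nq^3)$ communication per step for $n$ modes on $q$ processors.
Our paging shares this idea and has the same order of cost.
What we contribute is a schedule for a line in which all rotations occur at one end, with every hop counted and a small explicit constant.
It is built from Majorana swaps~\cite{bk,fisher}, least-recently-used stacks~\cite{mattson}, and recursive tiling~\cite{frigo}.
Other recent compilers also target communication between data modules~\cite{laakkonen,cosma}.
Removing that communication entirely would still leave the factory cost.

Our lower bounds adapt parameter counting~\cite{shende} and stabilizer nullity~\cite{beverland,jiang} to adaptive protocols across an adapter.
We know of no earlier method that goes below one code--factory measurement per independent angle with a single patch, or of an earlier matching bound.

\section{Compilation Pipeline}
\label{sec:pipeline}

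\subsection{Pipeline Overview}

The compiler first sorts the terms into \emph{tiles}, each involving at most 22 Majorana operators, which is the capacity of one LPU.
Before each tile it inserts Clifford rotations that bring those operators into LPU 1.
It then pairs the terms in the tile and emits anchored sequences.
Lemma~\ref{lem:lowering} lowers the result to BB instructions.
The LPU schedule is fixed at compile time, because measurement outcomes affect it only through signs.

\subsection{Hardware Assumptions}

The patch has the same role as in syn@fac: it undergoes single-qubit Clifford+T operations by lattice surgery, and its logical $Z$ can be measured jointly with the pivot of LPU 1.
State injection follows this joint measurement with a destructive $X$ readout of the patch~\cite{yoder}.
We postpone the readout, and we charge $\pint$ for every joint measurement.

Because the patch now holds data, we add two charges that Eq.~\eqref{eq:synfac} does not contain.
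Each rotation pays for two extra lattice surgeries to execute its trailing Clifford, which up to a Pauli is a product of at most two $\pi/4$ rotations.
The patch also pays a storage error of $p_{\mathrm{ls}}$ per $t_{\mathrm{ls}}$ timesteps throughout the computation.

\section{Two Rotations per Measurement by Anchoring}
\label{sec:anchor}

Two anticommuting Paulis $u$ and $v$ define a qubit inside the data register.
While that qubit is in the patch, the factory can rotate about $u$, $v$, and $ivu$ without communication.
A round trip normally takes two code--factory measurements.
If successive qubits share the axis $u$, which we call the \emph{anchor}, then successive trips can share a measurement.

Let $v_1,\dots,v_\ell$ be Hermitian Paulis that anticommute with $u$, and put $v_j'=iv_ju$.
No relation among the $v_j$ is required.
Let $U_0$ be a rotation about $u$, and let $U_j$ be any product of rotations about $u$, $v_j$, and $v_j'$.
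The protocol \textbf{anchor@fac} is as follows.
\begin{enumerate}
\item Prepare the patch in $\ket+$ and measure $Z_f\otimes u$. On outcome $-1$, apply $X_f$. Apply $U_0$ to the patch with $Z_f$ in place of $u$.
\item For $j=1,\dots,\ell$:
\begin{enumerate}
\item Measure $v_j$ on the LPUs, with outcome $s=\pm1$.
\item Apply $U_j$ to the patch with $(Z_f,sX_f,sY_f)$ in place of $(u,v_j,v_j')$.
\item Measure $Z_f\otimes u$. On outcome $-1$, apply $v_j$.
\end{enumerate}
\item Measure $X_f$. On outcome $-1$, apply $u$.
\end{enumerate}

\begin{theorem}
\label{thm:anchor}
For every sequence of outcomes, anchor@fac applies $U_\ell\cdots U_1U_0$ to the data, up to a global phase.
It uses $\ell+1$ code--factory measurements and one patch rotation per data rotation.
\end{theorem}

\begin{proof}
Let $\Pi_\pm=(I\pm u)/2$ and $\Gamma_\pm=(I\pm Z_f\otimes u)/2$, and define the isometry
\[
E=\ket0_f\otimes\Pi_++\ket1_f\otimes\Pi_- .
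\]
Then $\Gamma_+E=E$ and $Z_fE=Eu$.
In step 1, $\Gamma_+\ket+\ket\psi=E\ket\psi/\sqrt2$ and $\Gamma_-\ket+\ket\psi=X_fE\ket\psi/\sqrt2$.
The step therefore ends in $EU_0\ket\psi$.

We claim that round $j$ maps $E\ket\phi$ to $EU_j\ket\phi$ for every $\ket\phi$.
Write $v=v_j$.
Since $v\Pi_\pm=\Pi_\mp v$, we have $(X_f\otimes v)E=Ev$.
Step 2(a) produces $F\ket\phi$, where $F=(I+sv)E/\sqrt2$.
Both $Z_f$ and $X_f\otimes v$ commute with $I+sv$, and $vF=sF$.
Hence
\begin{equation}
Z_fF=Fu,\qquad sX_fF=Fv,\qquad sY_fF=Fv',
\label{eq:intertwine}
\end{equation}
where the last identity follows from $Y=iXZ$.
So step 2(b) produces $FU_j\ket\phi$.
Because $v\Gamma_\pm=\Gamma_\mp v$,
\[
\Gamma_+F=E/\sqrt2,\qquad\Gamma_-F=s\,vE/\sqrt2 .
\]
Step 2(c) thus ends in $EU_j\ket\phi$ up to sign, which proves the claim.

Finally, $\bra+_fE=I/\sqrt2$ and $\bra-_fE=u/\sqrt2$, so step 3 removes $E$.
\end{proof}

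\textit{Measurement Count.}
With $U_j=v_j'(\theta_j')\,v_j(\theta_j)$, each round performs two rotations of unrelated angles for one code--factory measurement.
If all axes lie in LPU 1, the protocol takes $2\ell+1$ visits and no link measurements.

\textit{T Count and Accuracy.}
The sign $s$ is known before synthesis begins, so no correction angle is ever needed.
Each rotation costs $\nT$ states, half as many as in syn@fac.
Equation~\eqref{eq:intertwine} identifies the operators on the patch isometrically with the algebra generated by $u$ and $v$.
A synthesis error on the patch is therefore an error of equal norm on the data.

\textit{General Circuits.}
Any rotation can run with $\ell=0$.
In particular, one may keep the whole lowering of Ref.~\cite{liu} and replace only its rotation of the pivot, which halves Eq.~\eqref{eq:synfac} apart from the small patch charges.
Three Euler rotations of one qubit run with $\ell=1$, and take two code--factory measurements instead of six.

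\section{Link Traffic Reduction by Majorana Paging}
\label{sec:paging}

We now arrange a dense step so that almost every term has a partner and every term is executed in LPU 1.

\subsection{Tiles and Pairs}

At \emph{level} $i\ge0$, cut the families $a$ and $c$ into consecutive blocks of size $6\cdot2^i$, and cut $b$ and $d$ into blocks of size $5\cdot2^i$.
The last block of a family may be shorter.
The numbers of blocks per family are
\[
g_i=\left\lceil\frac{m}{6\cdot2^i}\right\rceil,\qquad
h_i=\left\lceil\frac{m}{5\cdot2^i}\right\rceil .
\]
The level-$i$ tile of a quartic term is the multiset of the four blocks that contain its factors.
For this purpose we read $a_pb_q$ as $a_pa_pb_qb_q$, and likewise $c_pd_q$.
The \emph{support} of a tile is the union of its blocks, and has at most $22\cdot2^i$ elements.
Each level-$i$ tile lies in one level-$(i+1)$ tile.
We order the terms depth first, so that every tile at every level is a contiguous part of the circuit.

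Let $W_i$ be the sum of the support sizes of all level-$i$ tiles.
Tiles of type $abcd$ contribute $2m(g_ih_i^2+g_i^2h_i)$.
For type $aabb$, there are $g_i(g_i+1)/2$ multisets of two $a$ blocks, and each block occurs in $g_i$ of them.
The same holds for $b$ with $h_i$.
This type therefore contributes at most $mg_ih_i(g_i+h_i+2)/2$, as does type $ccdd$.
In total,
\begin{equation}
W_i\le mg_ih_i(3g_i+3h_i+2).
\label{eq:W}
\end{equation}

Call the indices $2t-1$ and $2t$ \emph{twins}, and write $\bar p$ for the twin of $p$.
Pair each term in Eq.~\eqref{eq:terms} with the term obtained by replacing its first index $p$ by $\bar p$.
This is an involution on all terms except the same-spin quartic terms with $r=\bar p$.
Indeed, $p<r$ and $r\ne\bar p$ imply $\bar p<r$.
The exceptions number
\begin{equation}
S=2\cdot\frac m2\binom m2=\frac{m^2(m-1)}2,
\label{eq:S}
\end{equation}
and each runs alone with $\ell=0$.

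A paired term beginning with $a_p$ contains exactly one factor of $u=ia_pa_{\bar p}$, so it anticommutes with $u$.
Its product with $u$ is its partner, up to a phase.
The pair is thus one round of anchor@fac with anchor $u$.
Terms beginning with $c_p$ use the anchor $ic_pc_{\bar p}$.

Twins share an $a$ block or a $c$ block, so partners share a tile.
In each level-0 tile we run one anchored sequence per anchor.
Tiles of type $abcd$ need $(m/2)g_0h_0^2$ sequences in total, and each same-spin type needs at most $(mg_0/2)\,h_0(h_0+1)/2$.
The number of sequences is at most
\begin{equation}
G=\tfrac12mg_0h_0(2h_0+1).
\label{eq:G}
\end{equation}

\subsection{Paging Along the Line}

Let $\gamma_1,\dots,\gamma_{22M}$ be the Jordan--Wigner Majorana strings of the $11M$ compute qubits, numbered from the factory outward.
We call them \emph{slots}, and each LPU owns 22 consecutive slots.
Every Majorana operator of the molecule occupies one slot, up to sign, and dummy operators fill the rest.
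A term whose factors all occupy slots of LPU 1 acts only on LPU 1.

Let $\gamma_s$ and $\gamma_t$ belong to adjacent LPUs.
Their strings cancel on all earlier LPUs, so $P=i\gamma_s\gamma_t$ acts only on those two.
Conjugation by $P(\pi/4)$ exchanges $\gamma_s$ and $\gamma_t$ up to sign and fixes the other slots.
By Lemma~\ref{lem:lowering}, this \emph{exchange} costs one link measurement and two visits.

The compiler keeps the operators in a list ordered by most recent request.
It maintains the invariant that LPU $j$ holds list positions $22(j-1)+1,\dots,22j$.
To request an operator held in LPU $d$, it exchanges that operator with the least recent one in LPU $d-1$, then with the least recent one in LPU $d-2$, and so on down to LPU 1.
Moving the operator to the front of the list restores the invariant.
Link $j$ is used once if the old position exceeded $22j$, and is otherwise unused.

Before executing a level-0 tile, the compiler requests its whole support.
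The support has at most 22 elements, so all of it then lies in LPU 1.

\begin{theorem}
\label{thm:main}
For all angles and any initial assignment of slots, this schedule executes a dense step with
\begin{align}
\Nfac&\le\tfrac12(L+S)+G,\label{eq:Nfac}\\
\Nlink&\le\sum_{j=1}^{M-1}W_{\lfloor\log_2j\rfloor},\label{eq:Nlink}
\end{align}
and $\Nvis\le L+G+2\Nlink$ visits.
In particular,
\[
N\le\tfrac{29}{54}L+O(m^3).
\]
\end{theorem}

\begin{proof}
There are $(L-S)/2$ pairs, $S$ single rotations, and at most $G$ sequences.
By Theorem~\ref{thm:anchor}, each of these accounts for one code--factory measurement, which gives Eq.~\eqref{eq:Nfac}.
They account for two visits, one visit, and one visit, respectively, and each exchange adds two.

Fix link $j$ and let $i=\lfloor\log_2j\rfloor$.
While a level-$i$ tile is being executed, all requests lie in its support, which has at most $22\cdot2^i\le22j$ elements.
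After its first request in this period, an operator can be overtaken in the list only by other members of the support.
It therefore stays within the first $22j$ positions.
So each member of the support causes at most one use of link $j$ during the tile.
Summing over tiles gives Eq.~\eqref{eq:Nlink}.

For the last claim, $L=\frac32m^4+O(m^3)$, $S=O(m^3)$, and $G=m^4/150+O(m^3)$.
Equation~\eqref{eq:W} gives
\[
W_i\le\frac{11m^4}{300\cdot8^i}+O\!\left(\frac{m^3}{4^i}+\frac{m^2}{2^i}+m\right).
\]
At most $2^i$ links use level $i$, and $2^i<M=O(m)$.
Since $\sum_i4^{-i}=4/3$, we get $\Nlink\le\frac{11}{225}m^4+O(m^3)$.
The coefficient of $L$ is then $\frac12+\frac1{225}+\frac{22}{675}=\frac{29}{54}$.
\end{proof}

\textit{Input and Output.}
A step leaves the data in a known Clifford frame.
The next step starts from that frame, and the last frame is deferred into the final measurements as usual.
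An occupation-number input such as the Hartree--Fock state is prepared directly in the Jordan--Wigner encoding.
We exclude preparation and final readout from all counts, including those of the baseline.

\section{Lower Bounds on Inter-Module Measurements}
\label{sec:lower}

A \emph{one-patch protocol} on $n$ data qubits is an adaptive sequence of three kinds of operation:
(i) Clifford gates and Pauli measurements on the LPUs, with any number of stabilizer ancillas;
(ii) arbitrary quantum instruments on one patch qubit, which starts unentangled;
(iii) measurements of $\sigma_f\otimes Q$, where $\sigma_f$ and $Q$ are Paulis on the patch and the LPUs.
Only operations of type (iii) are counted.
The protocol may depend on the target angles in any way.

Type (ii) covers the consumption of any number of magic states, and also replacing the patch by a freshly prepared state.
The model therefore contains syn@LPU, syn@fac, INJEQT with prefetching, and anchor@fac.

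\begin{theorem}
\label{thm:lower}
Let $P_1,\dots,P_L$ be nonidentity Paulis, distinct up to sign, and let $U(\theta)=P_L(\theta_L)\cdots P_1(\theta_1)$.
For almost every $\theta\in\mathbb R^L$ there is a $c>0$ with the following property.
If a one-patch protocol implements $U(\theta)$ with entanglement infidelity $\eta$, then on the maximally mixed input
\[
\Pr\left[\Nfac<(L+1)/2\right]\le\eta/c .
\]
In particular, an exact protocol has $\Nfac\ge(L+1)/2$ with probability one.
\end{theorem}

\begin{proof}
Refine every instrument into Kraus operators, and measure all discarded qubits in the computational basis.
Each complete history then acts on the data by one operator $K$.
Consider a history with $k\ge1$ operations of type (iii).
Each of their projectors has the form
\[
\sum_{x\in\{0,1\}}\ket x\!\bra x_f\otimes\frac{I\pm(-1)^xQ}2
\]
in the eigenbasis of $\sigma_f$.
Expanding all $k$ projectors gives
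\begin{align}
K&=\sum_{x\in\{0,1\}^k}w(x)\,S_x,\label{eq:K}\\
w(x)&=\beta(x_k)\prod_{j=1}^{k-1}A_j(x_{j+1},x_j)\,\alpha(x_1).\nonumber
\end{align}
The $2\times2$ matrix $A_j$ collects the patch operations between two joint measurements.
The vectors $\alpha$ and $\beta$ collect those before the first and after the last.
The operator $S_x$ collects the LPU operations.

The map $\sum_x\ket x\otimes(I\pm(-1)^xQ)/2$ is a Clifford isometry.
Hence $\sum_x\ket x\otimes\ket{S_x}$, where $\ket{S_x}$ is the Choi vector of $S_x$, is a multiple of a stabilizer state on $k+2n$ qubits.
Up to an overall scalar, only finitely many families $(S_x)$ can therefore occur for each $k$.

Fix one family.
If no entry of $\alpha$, $\beta$, or any $A_j$ vanishes, then
\[
w(x)=\lambda\prod_{j=1}^ky_j^{x_j}\prod_{j=1}^{k-1}z_j^{x_jx_{j+1}}
\]
for some complex $\lambda,y_j,z_j$.
Thus $K$ lies in the image of a polynomial map from $\mathbb C^{2k}$.
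The Zariski closure $\mathcal V$ of this image is a cone of complex dimension at most $2k$.
By continuity, $\mathcal V$ also contains $K$ when some entries vanish.
For $k=0$, the operator $K$ lies on one of finitely many lines.
So all histories with $k<(L+1)/2$ have operators in a finite union $\mathcal Z$ of algebraic cones, each of dimension at most $L$.

Suppose that one of these cones contains $U(\theta)$ for a set of real $\theta$ of positive measure.
Its defining polynomials, evaluated at $U(\theta)$, are entire functions of $\theta$, so they vanish identically.
The cone then contains $\lambda U(\theta)$ for all $(\lambda,\theta)\in\mathbb C^{L+1}$.
At $(1,0)$ the partial derivatives of this map are $I,-iP_1,\dots,-iP_L$, which are linearly independent.
The cone would have dimension at least $L+1$, a contradiction.
Hence $U=U(\theta)\notin\mathcal Z$ for almost every $\theta$.

For such $\theta$, define
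\[
\Delta(K)=1-\frac{|\operatorname{tr}U^\dagger K|^2}{2^n\operatorname{tr}K^\dagger K}.
\]
This function is nonnegative and scale invariant, and it vanishes only when $K\propto U$.
It has a positive minimum $c$ on the compact unit sphere of $\mathcal Z$.
A history has probability $2^{-n}\operatorname{tr}K^\dagger K$, and $\eta$ is the expectation of $\Delta(K)$.
Therefore $\eta\ge c\Pr[\Nfac<(L+1)/2]$.
\end{proof}

An anchored sequence with $L=2\ell+1$ distinct axes uses $\ell+1=(L+1)/2$ measurements, so the bound is attained exactly.
For a dense step with generic angles, Theorem~\ref{thm:main} is within a factor $29/27+o(1)$ of the bound, although the bound treats links as free.

The next result shows that a rate below one requires linear dependence among the axes.

\begin{theorem}
\label{thm:rank}
Let $r$ be the rank over $\mathbb F_2$ of the symplectic vectors of $P_1,\dots,P_L$.
For almost every $\theta$, an exact one-patch protocol for $U(\theta)$ has $\Nfac\ge r$ with probability one.
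\end{theorem}

\begin{proof}
Take a history with $k$ joint measurements and $K\ne0$, so that $K\propto U(\theta)$.
The stabilizer group of $\sum_x\ket x\ket{S_x}$ has $2^{k+2n}$ elements, with at most $4^k$ distinct restrictions to the first $k$ qubits.
At least $2^{2n-k}$ elements therefore act trivially on those qubits.
Each gives Paulis $A,B$ with $AS_xB=S_x$ for all $x$.
By Eq.~\eqref{eq:K}, $U(\theta)BU(\theta)^\dagger=A^{-1}$.
Since $B$ determines $A$, at least $2^{2n-k}$ Pauli strings $B$ are conjugated to Paulis.

There are finitely many equations of this form, and each is analytic in $\theta$.
For almost every $\theta$, those that hold are the ones that hold identically.
Differentiating at $\theta=0$ shows that each such $B$ commutes with every $P_t$.
Exactly $2^{2n-r}$ strings do so, and hence $k\ge r$.
\end{proof}

\section{Evaluation}
\label{sec:eval}

This section substitutes Table~\ref{tab:cost} into the bounds above.
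We compare an upper bound for our compiler with a lower bound for the baseline.

\emph{Our Cost.}
Running the visits, inter-module measurements, and patch rotations one after another gives
\begin{align}
\tcirc\le{}&Nt_{\mathrm{inter}}+15\Nvis t_{\mathrm{nat}}+L(\nT t_{\mathrm T}+3t_{\mathrm{ls}}),
\label{eq:time}\\
\pcirc\le{}&N\pint+15\Nvis p_{\mathrm{nat}}\nonumber\\
&+L\left[\nT p_{\mathrm T}+(\nT+2)p_{\mathrm{ls}}\right]\nonumber\\
&+\tcirc\left(Mp_{\mathrm{idle}}/t_{\mathrm{idle}}+p_{\mathrm{ls}}/t_{\mathrm{ls}}\right).
\label{eq:error}
\end{align}
As in Ref.~\cite{liu}, consuming a $\ket T$ state overlaps with preparing the next one.
Every visit is charged its worst-case cost.

\emph{Baseline Cost.}
The baseline keeps one encoding and one allocation throughout the step.
Only LPU 1 touches the factory, so a rotation uses link $j$ unless its axis lies within the first $j$ LPUs.
Appendix~\ref{app:baseline} shows that, whichever encoding and allocation are chosen, at most
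\begin{equation}
\Phi_j=\tfrac32\mu_j^4+\mu_j^2\delta_j^2+\tfrac32\delta_j^4
\label{eq:Phi}
\end{equation}
terms do so, where $\mu_j=(11j+3)/2$ and $\delta_j=\min(11j/2,\,m-11j/2)$.
In expectation, therefore,
\begin{align}
N^{\mathrm{syn}}&\ge2L+\sum_{j=1}^{M-1}\left(L-\lfloor\Phi_j\rfloor\right),\label{eq:base}\\
\pcirc^{\mathrm{syn}}&\ge N^{\mathrm{syn}}\pint+2L\nT(p_{\mathrm T}+p_{\mathrm{ls}}).\label{eq:baseerror}
\end{align}
We charge the baseline nothing for in-module operations or idling.
For $j\le m/11$ we have $\Phi_j\le(m+3)^4/4=(1/6+o(1))L$.
These are about half of the links, so $N^{\mathrm{syn}}=\Omega(ML)$.

\subsection{Overall Performance and Bottleneck Analysis}

\begin{table*}[t]
\centering
\begin{tabular}{rrrrrccccc}
\toprule
&&&\multicolumn{4}{c}{This work (upper bounds)}&\multicolumn{2}{c}{syn@fac (lower bounds)}&Reduction\\
\cmidrule(lr){4-7}\cmidrule(lr){8-9}
Qubits&$M$&$L$&$\Nfac$&$\Nlink$&$N/L$&$\pcirc/(L\pint)$&$N/L$&$\pcirc/(L\pint)$&in $\pcirc$\\
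\midrule
20&2&14{,}250&7{,}450&560&0.563&0.703&2.63&2.71&$\ge3.8\times$\\
32&3&94{,}848&49{,}248&5{,}312&0.576&0.720&3.49&3.57&$\ge4.9\times$\\
44&4&341{,}946&175{,}934&17{,}248&0.565&0.710&4.26&4.34&$\ge6.1\times$\\
52&5&669{,}578&344{,}084&38{,}116&0.571&0.718&4.88&4.96&$\ge6.9\times$\\
120&11&19{,}233{,}000&9{,}759{,}600&668{,}880&0.543&0.689&9.62&9.70&$\ge14.0\times$\\
\bottomrule
\end{tabular}
\caption{One dense Trotter step with $\nT=39.25$. The entries are values of Eqs.~\eqref{eq:Nfac}, \eqref{eq:Nlink}, and \eqref{eq:time}--\eqref{eq:baseerror}, not simulation results.}
\label{tab:results}
\end{table*}

Table~\ref{tab:results} lists the results.
For the three-module row, $m=16$, $(g_0,h_0)=(3,4)$, and $(g_1,h_1)=(2,2)$.
This gives $S=1920$, $G=864$, and $\Nlink\le4416+896$, so $N\le54{,}560$.
For the baseline, $\lfloor\Phi_1\rfloor=6456$ and $\lfloor\Phi_2\rfloor=41{,}464$, so $N^{\mathrm{syn}}\ge331{,}472$.

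\textbf{Failure Probability.}
On three modules, our cost per rotation in units of $\pint$ is about $0.519$ for code--factory measurements, $0.056$ for links, $0.098$ for in-module work, $0.041$ for synthesis, and $0.006$ for storage.
The code--factory adapter is still the bottleneck, but its count is within $4\%$ of the minimum in Theorem~\ref{thm:lower}.
The advantage of syn@fac over syn@LPU shrinks as $M$ grows~\cite{liu}, whereas our advantage over syn@fac increases.

\textbf{Comparison with Combined Prior Techniques.}
Suppose that dynamic encoding or resynthesis~\cite{dynamic,laakkonen} made every link measurement and in-module operation free.
Then syn@fac and INJEQT would still cost $2.08\,\pint$ per rotation, at least $2.8$ times our complete cost in every row.
Adding the remote-gate protocol~\cite{eisert,huelga} would give $1.04\,\pint$, which is still at least $1.4$ times ours.

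\textbf{Duration.}
Equation~\eqref{eq:time} gives at most 8020 timesteps per rotation in every row.
With one factory, syn@fac needs $2\nT t_{\mathrm T}=9577$ timesteps for $\ket T$ production alone.

\subsection{Scope and Sensitivity of anchor@fac}

\textbf{Cost Model.}
The instruction counts do not depend on Table~\ref{tab:cost}, or on how a faulty measurement corrupts a code block.
At physical error rate $10^{-3}$, the union bound for a full dense step exceeds one for both compilers.
On three modules it is at most 137 for ours and at least 676 for syn@fac, so the ratio compares expected numbers of faults.
At physical error rate $10^{-4}$, Ref.~\cite{yoder} gives $\pint=10^{-7.3}$.
The inter-module contribution to the same step then falls from at least $1.6\times10^{-2}$ to at most $2.8\times10^{-3}$.

\textbf{Sparse Hamiltonians.}
If only $L'$ terms are kept, a term that has lost its partner runs alone.
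Then $\Nfac=L'-\sum\max(\ell-1,0)$, where the sum is over anchored sequences and $\ell$ counts the surviving pairs in each.
This never exceeds $L'$.
Equation~\eqref{eq:Nlink} still holds, but its cost is spread over fewer rotations, so paging may not pay for very sparse instances.
The selection rules of an abelian point group remove whole pairs when twins belong to the same irreducible representation.
Truncation by magnitude need not do so.
Table~\ref{tab:results} applies to dense steps only.

\textbf{Patch Count.}
Suppose that a second patch can also reach the adapter, and that the factory can rotate about two-patch Paulis.
Anchors can then be nested, and one measurement serves six rotations.
Appendix~\ref{app:two} shows that this gives $N\le\frac{142}{675}L+O(m^3)$, or about $0.21$ per rotation.
We do not claim that this rate is optimal.

\textbf{Meaning of Optimality.}
Theorem~\ref{thm:lower} concerns independent angles and small error, and its constant $c$ is not explicit.
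Molecular integrals satisfy permutation symmetries, so their angles are not independent.
Our upper bounds hold for such angles.
The lower bound does not exclude further savings from these symmetries, from coarse approximation, or from a different simulation algorithm.

\section{Conclusion}

We asked how few inter-module measurements a rotation needs on the reference bicycle system.
With one synthesis patch and generic angles, the rate cannot fall below one half, and anchoring attains it.
For dense electronic-structure steps, pairing and paging keep the total close to this limit on a line of any length, while halving the T count of syn@fac.
Two problems remain open.
One is the optimal rate for long sequences of commuting rotations, where our bounds leave a gap between one half and one.
The other is the optimal tradeoff between patches and measurements.

\appendix

\section{Additional Details of Background}
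\label{app:background}

\subsection{Proof of Lemma~\ref{lem:lowering}}

Write $P=R_1\otimes\cdots\otimes R_d$.
We use the following property of the gross code~\cite{yoder,liu}.
At most four native Clifford rotations, of three native measurements each, map any nonidentity Pauli on the compute qubits to a Pauli $R$ such that $Q\otimes R$ is native for some pivot Pauli $Q\ne I$.
This is the origin of the worst-case synthesis cost $25=12+1+12$.
We apply these rotations and record them in the local Clifford frame instead of undoing them.
A local frame does not change which LPUs an operator acts on.

Links can measure the $X$ or $Z$ axis of a pivot, and at least one of these anticommutes with $Q$.
The code--factory adapter can measure any pivot axis~\cite{yoder}.
We may therefore rename the axes of each pivot so that $Q=X$ and links measure $Z$.

On each LPU $j$, prepare the pivot in $\ket0$ and measure $X\otimes R_j$.
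This takes two native measurements, also when $R_j=I$.
Up to Pauli corrections, the state is $\bigotimes_j(\ket0+\ket1R_j)\ket\psi$.
Measuring $ZZ$ on the $d-1$ links leaves two complementary pivot strings, whose data operators differ by a factor $P$.
Now measure $X$ on every pivot except the first.
Up to known Paulis, the state becomes
\[
\ket0\ket\psi+\ket1P\ket\psi ,
\]
on which the pivot operator $X$ acts as $P$.

Measuring $X$ on this pivot measures $P$.
Measuring $Y$ instead applies $I\mp iP\propto P(\pm\pi/4)$, and the two outcomes differ by the Pauli $P$.
Measuring $Z_f\otimes X$ instead measures $Z_f\otimes P$ and preserves the displayed form.
A final $Z$ measurement then frees the pivot, with byproduct $I$ or $P$.
Each LPU has used at most $12+3$ native measurements.\qed

\subsection{Majorana Form of the Hamiltonian}

Let $e_{pq}^\sigma$ move an electron of spin $\sigma$ from orbital $q$ to orbital $p$.
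For real orbitals, the integrals are symmetric under $p\leftrightarrow q$, under $r\leftrightarrow s$, and under $(pq)\leftrightarrow(rs)$.
The Hamiltonian is thus a linear combination of the operators $e^\sigma_{pq}+e^\sigma_{qp}$ and their anticommutators.
With spin-up annihilation operators $(a_p+ib_p)/2$,
\[
e^\uparrow_{pq}+e^\uparrow_{qp}=\delta_{pq}+\tfrac i2(a_pb_q+a_qb_p),
\]
and spin down is analogous.
Two bilinears that share exactly one factor anticommute and contribute nothing.
Equal bilinears give a constant, and disjoint ones give a quartic term.
This yields Eq.~\eqref{eq:terms}.

\section{Additional Details of the Baseline Bound}
\label{app:baseline}

Identify a Majorana monomial with its set of factors, a vector in $\mathbb F_2^{4m}$.
An encoding of the $4m$ Majorana operators as Pauli strings on $2m$ qubits maps these vectors linearly and injectively to symplectic vectors.
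This remains true after any fixed Clifford and any allocation.
The monomials that act within the first $j$ LPUs therefore form a subspace of dimension at most $22j$, and $22j<4m$ for $j<M$.
By Gaussian elimination, there is a set $J$ of $22j$ Majorana operators such that each monomial in the subspace is determined by its intersection with $J$.

Let $J$ contain $n_a,n_b,n_c,n_d$ members of the four families, and put $\kappa(x)=1+x+\binom x2$.
The terms in Eq.~\eqref{eq:terms} have at most
\[
\prod_{e\in\{a,b,c,d\}}(n_e+1)+\kappa(n_a)\kappa(n_b)+\kappa(n_c)\kappa(n_d)
\]
distinct intersections with $J$.
Set $s=(n_a+n_b+3)/2$ and $t=(n_c+n_d+3)/2$.
By $\kappa(x)\le(x+3/2)^2/2$ and the arithmetic--geometric mean inequality, this count is at most $s^2t^2+(s^4+t^4)/4$.

Write $s=\mu_j+\delta$ and $t=\mu_j-\delta$.
The bound becomes $\frac32\mu_j^4+\mu_j^2\delta^2+\frac32\delta^4$, which increases with $|\delta|$.
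Both $s$ and $t$ lie in $[3/2,\,m+3/2]$, so $|\delta|\le\delta_j$.
This proves Eq.~\eqref{eq:Phi}.

\section{Additional Details of Nested Anchors}
\label{app:two}

All but $O(m^3)$ terms lie in level-0 tiles with four distinct full blocks, of sizes $6,6,5,5$.
The other terms run alone.
Consider such a tile of type $abcd$; the same-spin types are handled identically.
Split the $a$ block into two triples and the $c$ block into three twin pairs.

For a triple $a_1,a_2,a_3$, run steps 1 and 2(a) of anchor@fac on the first patch, with $u=ia_1a_2$ and $v=ia_2a_3$.
By Eq.~\eqref{eq:intertwine}, the Paulis of this patch now represent the three bilinears of the triple.
Any Pauli $R$ that commutes with $u$ and $v$ satisfies $RF=FR$, so it is still represented by itself on the LPUs.

The operators $ic_rc_{\bar r}$ and $a_1a_2a_3b_qc_rd_s$ commute with $u$ and $v$, and they anticommute with each other.
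Run anchor@fac on the second patch with the former as anchor and the latter, made Hermitian, as the measured axis.
There is one round for each of the 25 choices of $(q,s)$.
During a round, the $X$ and $Y$ operators of the second patch represent $a_1a_2a_3b_qc_rd_s$ and $a_1a_2a_3b_qc_{\bar r}d_s$, up to phases.
Their products with the three bilinears are the six terms $a_pb_qc_{r'}d_s$ with $p\in\{1,2,3\}$ and $r'\in\{r,\bar r\}$.
All six rotations can therefore be applied to the two patches.
After the three twin pairs, release the first patch by steps 2(c) and 3.

The tile has 900 terms and uses $2\,[2+3(25+1)]=160$ code--factory measurements.
Paging is unchanged, so the coefficient of $L$ is $\frac{160}{900}+\frac{22}{675}=\frac{142}{675}$.

\begin{thebibliography}{99}
\bibitem{yoder} T. J. Yoder, E. Schoute, P. Rall, E. Pritchett, J. M. Gambetta, A. W. Cross, M. Carroll, and M. E. Beverland, Tour de gross: A modular quantum computer based on bivariate bicycle codes, arXiv:2506.03094.
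\bibitem{liu} K. Liu, B. Foxman, G.-L. R. Anselmetti, and Y. Ding, Assessing system capabilities and bottlenecks of an early fault-tolerant bicycle architecture, arXiv:2604.20013.
\bibitem{injeqt} S. Sethi, S. Khan, A. Awasthi, A. Anand, and J. M. Baker, INJEQT: Improved magic-state injection protocol for fault-tolerant quantum extractor architectures, arXiv:2604.25094.
\bibitem{bravyi} S. Bravyi \emph{et al.}, High-threshold and low-overhead fault-tolerant quantum memory, Nature \textbf{627}, 778 (2024).
\bibitem{eisert} J. Eisert, K. Jacobs, P. Papadopoulos, and M. B. Plenio, Optimal local implementation of nonlocal quantum gates, Phys. Rev. A \textbf{62}, 052317 (2000).
\bibitem{huelga} S. F. Huelga, M. B. Plenio, and J. A. Vaccaro, Remote control of restricted sets of operations: Teleportation of angles, Phys. Rev. A \textbf{65}, 042316 (2002).
\bibitem{litinski} D. Litinski, A game of surface codes, Quantum \textbf{3}, 128 (2019).
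\bibitem{ross} N. J. Ross and P. Selinger, Optimal ancilla-free Clifford+T approximation of $z$-rotations, Quantum Inf. Comput. \textbf{16}, 901 (2016).
\bibitem{bk} S. B. Bravyi and A. Y. Kitaev, Fermionic quantum computation, Ann. Phys. \textbf{298}, 210 (2002).
\bibitem{childs} A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, and S. Zhu, Theory of Trotter error with commutator scaling, Phys. Rev. X \textbf{11}, 011020 (2021).
\bibitem{sethi} S. Sethi, S. Khan, M. Poster, A. Anand, and J. M. Baker, Optimizing logical mappings for quantum low-density parity check codes, arXiv:2603.17167.
\bibitem{bothe} M. Bothe, C. S\"underhauf, M. J. Witham, E. T. Campbell, and N. S. Blunt, More efficient Clifford+T synthesis for small-angle rotations and application to Trotterization, arXiv:2605.31544.
\bibitem{zhou} X. Zhou, D. W. Leung, and I. L. Chuang, Methodology for quantum logic gate construction, Phys. Rev. A \textbf{62}, 052316 (2000).
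\bibitem{stein} S. Stein \emph{et al.}, Architectures for heterogeneous quantum error correction codes, arXiv:2411.03202.
\bibitem{izmaylov} A. F. Izmaylov, T.-C. Yen, R. A. Lang, and V. Verteletskyi, Unitary partitioning approach to the measurement problem in the variational quantum eigensolver method, J. Chem. Theory Comput. \textbf{16}, 190 (2020).
\bibitem{zhao} A. Zhao \emph{et al.}, Measurement reduction in variational quantum algorithms, Phys. Rev. A \textbf{101}, 062322 (2020).
\bibitem{dynamic} M. Williams de la Bastida and P. V. Coveney, Parallel and distributed fermionic simulation via dynamic encoding, arXiv:2609.31502.
\bibitem{fisher} D. E. Fisher, S. A. Fldzhyan, D. V. Minaev, S. S. Straupe, and M. Yu. Saygin, Improving fermionic variational quantum eigensolvers with Majorana swap networks, arXiv:2509.07855.
\bibitem{mattson} R. L. Mattson, J. Gecsei, D. R. Slutz, and I. L. Traiger, Evaluation techniques for storage hierarchies, IBM Syst. J. \textbf{9}, 78 (1970).
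\bibitem{frigo} M. Frigo, C. E. Leiserson, H. Prokop, and S. Ramachandran, Cache-oblivious algorithms, in \emph{Proc. 40th FOCS} (1999), p.~285.
\bibitem{laakkonen} T. Laakkonen, Clifford circuit synthesis for distributed quantum architectures with arbitrary network topology, arXiv:2608.13543.
\bibitem{cosma} E. Russo \emph{et al.}, COSMA: Communication-aware optimization of fermionic simulation kernels for modular quantum architectures, arXiv:2607.09381.
\bibitem{shende} V. V. Shende, I. L. Markov, and S. S. Bullock, Minimal universal two-qubit controlled-NOT-based circuits, Phys. Rev. A \textbf{69}, 062321 (2004).
\bibitem{beverland} M. Beverland, E. Campbell, M. Howard, and V. Kliuchnikov, Lower bounds on the non-Clifford resources for quantum computations, arXiv:1904.01124.
\bibitem{jiang} J. Jiang and X. Wang, Lower bound for the T count via unitary stabilizer nullity, arXiv:2103.09999.
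\end{thebibliography}

\end{document}
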